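\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof that $k$-Means has\\ Polynomial Smoothed Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-means method can need exponentially many iterations. Arthur, Manthey,
and R\"oglin proved that the expected number of iterations is polynomial in $n$
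and $1/\sigma$ once the $n$ data points are perturbed by Gaussians of standard
deviation $\sigma$. Their proof is a long case analysis of the smallest
improvement that the method can make.

We give a short, self-contained proof of this theorem, for any number of
clusters and in any dimension. We show that, as long as the centers hardly move,
the current clustering is determined by the assignment of a few exceptional
points. The number of these points has a rapidly decaying tail, and the theorem
follows.
\end{abstract}

\section{Introduction}

The $k$-means method, which goes back to Lloyd~\cite{Lloyd}, is a standard
heuristic for clustering points in $\RR^d$. It usually stops after few
iterations, although there are planar instances on which it takes
$2^{\Omega(n)}$ of them~\cite{Vattani}. Smoothed analysis, introduced by
Spielman and Teng~\cite{ST}, explains such discrepancies by showing that bad
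instances do not survive a little noise. For the $k$-means method this was
achieved by Arthur, Manthey, and R\"oglin~\cite{AMR}. The purpose of this paper
is to prove their theorem in a few pages, using only elementary facts about
Gaussians.

\subsection{$k$-Means Method}

Let $\cm(A)$ denote the center of mass of a nonempty finite set $A$. The method
receives a set $\X\subseteq\RR^d$ of $n$ data points and $k$ initial centers.
An \emph{iteration} has two steps.
\begin{enumerate}
\item Assign each data point to a nearest center. The points assigned to a
center form its \emph{cluster}. Discard every center whose cluster is empty.
\item Move each remaining center to the center of mass of its cluster.
\end{enumerate}
The method stops after an iteration that changes neither clusters nor centers.
As in~\cite{AMR}, running time is measured in iterations, each of which takes
$O(nkd)$ arithmetic operations. We write $T$ for the largest number of
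iterations on $\X$, over all $k$, all initial centers, and all ways of breaking
ties.

\subsection{Related Work}

Arthur and Vassilvitskii~\cite{AV09} bounded the smoothed running time by
$\poly(n^k,1/\sigma)$. Manthey and R\"oglin~\cite{MR} obtained the bounds
$\poly(n^{\sqrt k},1/\sigma)$ and $k^{kd}\poly(n,1/\sigma)$, and a polynomial
bound for $d=1$. They also report an unpublished polynomial bound of Arthur that
holds with probability $1-O(1/n)$ but does not control the expectation.

The polynomial bound on the expectation is due to Arthur, Manthey, and
R\"oglin~\cite{AMR}. We know of no other proof, and it is the one described in
the survey~\cite{BLSS}. It divides iterations into six classes and shows for
each class that an improvement below $\eps$ has probability at most
$\eps\cdot\poly(n,1/\sigma)$. This requires a joint estimate for the improvement
and the distance between centers, an analysis of three consecutive iterations,
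and a change of variables along a spanning tree. The proof also imports a bound
on the length of ``epochs''~\cite{MR}, a lemma on approximating
hyperplanes~\cite{AV09}, the worst-case bound $n^{3kd}$, and separate results
for $d=1$ and for large $d$~\cite{MR,AV06}.

\subsection{Our Contribution}

We prove the main theorem of~\cite{AMR} without any of these tools.

\begin{theorem}\label{thm:main}
Let $\X$ be obtained from $n$ arbitrary points of $[0,1]^d$ by adding
independent Gaussian vectors with mean $0$ and covariance $\sigma^2I$. Then
$\E[T]$ is bounded by a polynomial in $n$ and $1/\sigma$ that does not depend on
$k$ or $d$.
\end{theorem}

Our polynomial is $O(R^{231})$, where $R=100n\lceil1/\sigma\rceil$. Its degree
is larger than that of the bound $O(n^{34}k^{34}d^8\sigma^{-6}\log^4n)$
in~\cite{AMR}. What we gain is simplicity.

The idea is to tolerate nearly degenerate configurations and to pay for each
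point involved in them. We call a set of data points a \emph{coincidence} if it
is nearly degenerate in one of three explicit ways, and we let $N$ be the
largest number of points covered by disjoint coincidences. The proof has two
halves.
\begin{itemize}
\item While the centers stay close to given positions, at most $R^{3N}$
clusterings can occur (Section~\ref{sec:coincidences}). This statement is
deterministic, and it gives $T\le R^{231+6N}$.
\item A fixed set of $m$ points is a coincidence with probability at most
$R^{-7m}$. Disjoint sets are independent, so $\E[R^{6N}]\le3$
(Section~\ref{sec:analysis}).
\end{itemize}
All tolerances are fixed once, and crude probability estimates suffice. This is
what removes most of the case analysis.

Several ingredients are borrowed. Blueprints and their approximate centers come
from~\cite{AMR}. So do the three kinds of near-degeneracy, the special role of
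vertices of degree one and two, and the resulting ratio $5/6$, though we prove
all that we need about them. Waiting until a few movable points have exhausted
their possible assignments, and conditioning on sums of moving points, both
appear in~\cite{MR}. Packing disjoint bad sets is familiar from the disjointness
lemma of Erd\H{o}s and Tetali~\cite{ET} and the deletion method of Janson and
Ruci\'nski~\cite{JR}. The new steps are the count of clusterings in terms of $N$
(Lemma~\ref{lem:count}) and the exposure argument that replaces the change of
variables (Lemma~\ref{lem:slabs}).

\section{Preliminaries}

We scale the instance by $1/\sigma$, which does not affect $T$. The data points
are then independent Gaussians with covariance $I$ whose means have norm at most
$\sqrt d/\sigma$. A subset of $\X$ is \emph{fixed} if the indices of its points
are chosen before the perturbation. Put
\[
 R=100n\lceil1/\sigma\rceil,\qquad \rho=R^{-50},\qquad \lambda=R^{-61},\qquad
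 \delta=R^{-113},\qquad \eps=R^{-114},
\]
and let $\B$ be the closed ball of radius $R$ around the origin.

A Gaussian with covariance $\tau^2I$ lies within distance $r$ of a fixed
hyperplane with probability at most $r/\tau$. For fixed, distinct, nonempty sets
$A,B\subseteq\X$, we have
\begin{equation}\label{eq:ball}
 \Pr\bigl[\norm{\cm(A)-\cm(B)}\le r\bigr]\le\bigl(2nr/\sqrt d\bigr)^d .
\end{equation}
Indeed, some point occurs in $\cm(A)-\cm(B)$ with a coefficient of absolute value
at least $1/n$. So this vector has density at most $(n/\sqrt{2\pi})^d$, and a
ball of radius $r$ has volume at most $(2\pi e/d)^{d/2}r^d$. In particular,
distinct subsets of $\X$ almost surely have distinct centers of mass. We assume
this throughout.

By the usual volume argument, any subset of a ball of radius $r$ contains an
$\eta$-net with at most $(3r/\eta)^d$ points, for $\eta\le r$. We fix a
$\delta$-net $\mathcal L$ of $\B$ with $|\mathcal L|\le(3R/\delta)^d\le R^{120d}$.

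\subsection{Potential Drop in an Iteration}

The \emph{potential} is the sum of the squared distances from the data points to
their centers. Step~1 does not increase it, and the effect of step~2 is given by
\[
 \sum_{x\in C}\norm{x-c}^2=\sum_{x\in C}\norm{x-\cm(C)}^2+|C|\,\norm{c-\cm(C)}^2 .
\]
Hence the potential after the first iteration is at most
$\sum_{x\in\X}\norm x^2$, and \emph{a later iteration that moves a center by $r$
lowers the potential by at least $r^2$}. In every iteration but the first and
the last, some cluster gains a point, so its center moves. Thus the clusterings
produced before the last iteration are all different, and $T\le n^n+1$.

\subsection{Points near Dependent Hyperplanes}

We will need hyperplanes that depend on the very points tested against them. The
next lemma says that each linear combination on which they depend costs only one
point.

\begin{lemma}\label{lem:slabs}
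Let $x_1,\dots,x_m\in\RR^d$ be independent Gaussians with covariance $I$. Let $Y$
be a list of $u\le m$ linear combinations of them with fixed real coefficients,
and let the hyperplanes $H_1,\dots,H_m$ be measurable functions of $Y$. Then
\[
 \Pr\bigl[\dist(x_\ell,H_\ell)\le r\text{ for all }\ell\bigr]\le(r\sqrt m)^{m-u}.
\]
\end{lemma}

\begin{proof}
We append points to the list in $m-u$ rounds. At the start of a round, the
current list $Y'$ has fewer than $m$ entries, so some unit vector $v\in\RR^m$ is
orthogonal to all their coefficient vectors. Choose $\ell$ with
$|v_\ell|\ge1/\sqrt m$. These choices do not depend on the positions of the
points.

The Gaussian $g=\sum_jv_jx_j$ has covariance $I$. The coefficient vector of
$x_\ell-v_\ell g$ is also orthogonal to $v$, so $g$ is independent of the pair
$(Y',\,x_\ell-v_\ell g)$. Given this pair, $H_\ell$ is fixed and $x_\ell$ is
Gaussian with covariance $v_\ell^2I$. Therefore
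$\Pr[\dist(x_\ell,H_\ell)\le r\mid Y']\le r\sqrt m$. Now append $x_\ell$ to the
list. The new list determines whether $\dist(x_\ell,H_\ell)\le r$, so the bounds
from the $m-u$ rounds multiply.
\end{proof}

\section{Coincidences}\label{sec:coincidences}

The difference between two clusterings can be drawn as a graph, with an edge
from $i$ to $j$ for each point that changes from cluster $i$ to cluster $j$. The
following definition, adapted from~\cite{AMR}, adds approximate centers to such
a graph.

\begin{definition}
Let $S\subseteq\X$. Consider a loopless directed multigraph on the vertices
$1,\dots,n$ whose edges are the points of $S$, and let $I_i$ and $O_i$ be the
sets of edges entering and leaving $i$. Vertex $i$ is \emph{balanced} if
$|I_i|=|O_i|>0$, and \emph{unbalanced} if $|I_i|\ne|O_i|$. A \emph{blueprint} on
$S$ is such a graph together with a point $a_i\in\mathcal L$ for every balanced
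vertex $i$. For an unbalanced vertex we set
\[
 a_i=\frac{\sum_{x\in I_i}x-\sum_{x\in O_i}x}{|I_i|-|O_i|}\,.
\]
Unbalanced vertices have \emph{weight} $1$, balanced vertices have weight $2d$,
and the weight of the blueprint is the sum of these weights. The blueprint is
\emph{tight} if, for every edge $x$ with ends $i$ and $j$, we have $a_i\ne a_j$
and $x$ is within distance $\lambda$ of the hyperplane bisecting $a_i$ and $a_j$.
\end{definition}

Tightness imposes $|S|$ constraints. The weight will count how many of them we
spend on locating the points $a_i$.

\begin{definition}
A nonempty set $S\subseteq\X\cap\B$ is a \emph{coincidence} if one of the
following holds.
\begin{enumerate}
\item[(a)] $S$ splits into nonempty parts $A$ and $B$ with
$\norm{\cm(A)-\cm(B)}\le2\rho$, and either $|S|\le6d$ or $A$ and $B$ lie in
opposite closed half-spaces.
\item[(b)] $|S|=3$, and one of its points is within distance $2\lambda$ of the
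bisector of the other two.
\item[(c)] There is a tight blueprint on $S$ of weight at most $\frac56|S|$.
\end{enumerate}
Let $N$ be the largest size of a union of pairwise disjoint coincidences.
\end{definition}

Whether $S$ is a coincidence depends only on the positions of the points of $S$.

For the rest of this section, assume $\X\subseteq\B$ and fix
$c=(c_1,\dots,c_k)\in\B^k$ with $k\le n$. We count the clusterings that the
method can produce while its centers stay near $c$.

\begin{definition}
A partition $(C_1,\dots,C_k)$ of $\X$ into nonempty clusters is \emph{stable at
$c$} if it arises by assigning every data point to a nearest one of $k$ distinct
centers $p_1,\dots,p_k$, and $\norm{p_i-c_i}\le\eps$ and
$\norm{\cm(C_i)-c_i}\le\eps$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:difference}
Let $(C_i)$ and $(C_i')$ be different clusterings that are stable at $c$, and
let $S$ be the set of points that they assign differently. Suppose that
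$\norm{c_i-c_j}\ge\rho$ whenever $i\neq j$ and $C_i\cap C_j'\ne\emptyset$. Then
some subset of $S$ is a coincidence.
\end{lemma}

\begin{proof}
Regard each $x\in C_i\cap C'_j$ with $i\ne j$ as an edge from $i$ to $j$. The
sums of $x-c_i$ over $C_i'$ and over $C_i$ both have norm at most $n\eps$.
Subtracting them gives
\begin{equation}\label{eq:vertex}
 \Bigl\lVert\sum_{x\in I_i}(x-c_i)-\sum_{x\in O_i}(x-c_i)\Bigr\rVert
 \le2n\eps\le\delta .
\end{equation}
For unbalanced $i$, this implies $\norm{a_i-c_i}\le\delta$. For balanced $i$,
choose $a_i\in\mathcal L$ with $\norm{a_i-c_i}\le\delta$. We now have a blueprint
on $S$.

Let $x$ be an edge with ends $i$ and $j$. One clustering assigns $x$ to $i$ and
the other to $j$, so stability shows that $\norm{x-c_i}$ and $\norm{x-c_j}$
differ by at most $2\eps$. Hence
\begin{equation}\label{eq:edge}
 \bigl|\,\norm{x-a_i}-\norm{x-a_j}\,\bigr|\le3\delta
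 \qquad\text{and}\qquad \norm{a_i-a_j}\ge\rho/2 .
\end{equation}
The distance from $x$ to the bisector of $a_i$ and $a_j$ is therefore
\[
 \frac{\bigl|\,\norm{x-a_i}^2-\norm{x-a_j}^2\,\bigr|}{2\norm{a_i-a_j}}
 \le\frac{3\delta\cdot5R}{\rho}\le\lambda ,
\]
so the blueprint is tight. No vertex $i$ has degree one, since its edge $x$
would satisfy $x=a_i$, contradicting~\eqref{eq:edge}.

If a balanced vertex $i$ has degree at most $6d$, then~\eqref{eq:vertex} gives
$\norm{\cm(I_i)-\cm(O_i)}\le\delta$, and $I_i\cup O_i$ is a coincidence of
type~(a). So assume that all balanced vertices have degree above $6d$.

Suppose that an edge $y$ joins two vertices $i$ and $j$ of degree two, and let
$x$ and $z$ be their other edges. Both vertices are unbalanced, so $a_i=(x+y)/2$
and $a_j=(z+y)/2$. As $a_i\ne a_j$, we have $x\neq z$. The dilation with center
$y$ and factor $2$ maps $a_i$ to $x$ and $a_j$ to $z$. Hence $\{x,y,z\}$ is a
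coincidence of type~(b).

Otherwise, let every vertex divide its weight equally among its edges. An edge
receives $1/2$ from an end of degree two and at most $1/3$ from any other end,
and it has at most one end of degree two. The total weight is thus at most
$(\frac12+\frac13)|S|$, and $S$ is a coincidence of type~(c).
\end{proof}

\begin{lemma}\label{lem:count}
At most $R^{3N}$ clusterings are stable at $c$.
\end{lemma}

\begin{proof}
Let $Z$ be a union of disjoint coincidences with $|Z|=N$. By maximality, every
coincidence meets $Z$. Take a maximal matching among the pairs $\{i,j\}$ with
$\norm{c_i-c_j}<\rho$, and let $J$ be the set of matched indices. Any two
distinct indices $i,j\notin J$ satisfy $\norm{c_i-c_j}\ge\rho$.

Let $(C_i)$ be stable at $c$. For a matched pair $\{i,j\}$, the bisector of $p_i$
and $p_j$ separates $C_i$ from $C_j$, and their centers of mass are at most
$\rho+2\eps\le2\rho$ apart. So $C_i\cup C_j$ is a coincidence of type~(a). These
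coincidences are disjoint, which gives $\sum_{i\in J}|C_i|\le N$.

For each stable clustering, record the cluster index of every point of $Z$, and
the set of all pairs $(x,i)$ with $i\in J$ and $x\in C_i$. There are at most
$n^N(n^2+1)^N\le R^{3N}$ possible records. Suppose that two different stable
clusterings have the same record. The points that they assign differently then
lie outside $Z$ and change between indices outside $J$. By
Lemma~\ref{lem:difference}, some of these points form a coincidence. It is
disjoint from $Z$, a contradiction.
\end{proof}

\section{Analysis of Coincidences}\label{sec:analysis}

We now use the perturbation to show that $N$ is small, and then deduce the
theorem.

\subsection{A Single Coincidence}

\begin{lemma}\label{lem:single}
A fixed set $S$ of $m\ge1$ data points is a coincidence with probability at most
$R^{-7m}$.
\end{lemma}

\begin{proof}
It suffices to bound the probability of each of the three types by $R^{-8m}$.

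\emph{Type (a).} If $m\le6d$, then~\eqref{eq:ball} and a union bound over the
splits give the bound $2^m(4n\rho)^d\le(256n\rho)^d\le R^{-48d}\le R^{-8m}$.

If $m>6d$, then a hyperplane $H$ separates $A$ from $B$, and both centers of mass
are within $2\rho$ of $H$. The distance of $\cm(A)$ from $H$ is the average
distance of the points of $A$ from $H$, and likewise for $B$. So all points of
$S$ are within $2n\rho$ of $H$. Let $x_0$ be the first point of $S$, and round the
unit normal of $H$ to a vector $v$ in a fixed $\rho$-net of the unit sphere. As
$S\subseteq\B$, every $x\in S$ satisfies
\[
 |v\cdot(x-x_0)|\le4n\rho+2R\rho\le R^{-48}.
\]
For fixed $v$, and given $x_0$, these inequalities hold with probability at most
$R^{-48(m-1)}\le R^{-24m}$. There are at most $(3/\rho)^d\le R^{51d}\le R^{9m}$
choices of $v$, so the total is at most $R^{-15m}$.

\emph{Type (b).} Here $m=3$. Conditioning on two of the three points gives the
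bound $3\cdot2\lambda\le R^{-24}$.

\emph{Type (c).} There are at most $n^{2m}\le R^{2m}$ graphs. Fix one with $u$
unbalanced and $b$ balanced vertices, where $u+2db\le\frac56m$. There are at most
$R^{120db}$ choices for the points $a_i$ of its balanced vertices. Once these are
fixed, all bisectors are functions of $u$ linear combinations of the points of
$S$, namely the remaining $a_i$. (If $a_i=a_j$, use any fixed hyperplane.) By
Lemma~\ref{lem:slabs}, the blueprint is tight with probability at most
$(\lambda\sqrt m)^{m-u}\le R^{-60(m-u)}$. Each graph thus contributes at most
$R^{-60(m-u-2db)}\le R^{-10m}$, and the total is at most $R^{-8m}$.
\end{proof}

\subsection{Disjoint Coincidences}

\begin{lemma}\label{lem:packing}
$\E[R^{6N}]\le3$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ range over all families of pairwise disjoint, fixed, nonempty
subsets of $\X$, including the empty family. Then
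\[
 R^{6N}\le\sum_{\mathcal F}\prod_{S\in\mathcal F}
 R^{6|S|}\cdot\mathbf 1[S\text{ is a coincidence}],
\]
because one of the terms equals $R^{6N}$. The factors in each product are
independent, so Lemma~\ref{lem:single} yields
\[
 \E[R^{6N}]\le\sum_{\mathcal F}\prod_{S\in\mathcal F}R^{-|S|}
 \le\prod_{S\ne\emptyset}\bigl(1+R^{-|S|}\bigr)
 \le\exp\bigl((1+1/R)^n-1\bigr)\le3 .\qedhere
\]
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $T\le n^n+1$, an event of probability at most $n^{-n}$ contributes at most
$2$ to $\E[T]$.

First let $d\le n$. The means have norm at most $R/2$, and a standard Gaussian
$g\in\RR^d$ satisfies $\E[\exp(\norm g^2/4)]=2^{d/2}$. By Markov's inequality,
$\Pr[\X\not\subseteq\B]\le n2^{n/2}\exp(-R^2/16)\le n^{-n}$. So suppose that
$\X\subseteq\B$. After the first iteration, the potential is at most $nR^2$, and
there are at most $n$ centers, all distinct and in $\B$.

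Cut the iterations $2,\dots,T-1$ of a longest run into blocks of $L=2R^{3N}$
consecutive iterations, leaving fewer than $L$ over. At most $n$ blocks discard a
center. Consider any other block, and let $c$ be the tuple of centers at its
start. The block produces $L$ different clusterings, and by
Lemma~\ref{lem:count} they are not all stable at $c$. Hence some center gets
farther than $\eps$ from its starting position. By the Cauchy--Schwarz
inequality, the squared lengths of its $L$ moves sum to at least $\eps^2/L$, and
the potential drops by at least this much. Therefore
\[
 T\le2+L\Bigl(1+n+\frac{nR^2L}{\eps^2}\Bigr)\le\frac{2nR^2L^2}{\eps^2}
 \le R^{231+6N}.
\]
Lemma~\ref{lem:packing} gives $\E[T]\le3R^{231}+2$.

For $d>n$, a direct union bound suffices. Put $r=\sqrt d/(8n^2)$.
By~\eqref{eq:ball}, the probability that some two distinct subsets of $\X$ have
centers of mass within distance $r$ is at most $4^n(4n)^{-d}\le n^{-n}$. If no
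two do, then each of the iterations $2,\dots,T-1$ lowers the potential by at
least $r^2$, so $T\le2+r^{-2}\sum_{x\in\X}\norm x^2$. Since
$\E[\norm x^2]\le d(1+\sigma^{-2})$, we obtain
$\E[T]\le4+64n^5(1+\sigma^{-2})$.
\end{proof}

\section{Concluding Remarks}

We have not optimized the exponents, and we do not expect this argument to give
a polynomial of small degree. It charges a factor of $R^{6}$ for every
exceptional point, whereas an actual run presumably visits very few of the
clusterings counted in Lemma~\ref{lem:count}.

For the related Hartigan--Wong method, Manthey and van Rhijn~\cite{MvR} proved
the smoothed bound $k^{12kd}\poly(n,k,d,1/\sigma)$. That method can move a point
without its being near the bisector of two centers, so our proof does not apply
as it stands. It would be interesting to know whether counting clusterings near
fixed centers can remove the exponential factor there too.

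\end{document}
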